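# Jackknife estimation of smooth functionals of a covariance operator: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koltchinskii proved optimal risk bounds, in terms of effective rank, for jackknife estimators of smooth functionals of a Gaussian covariance operator in a Banach space. His proof rests on the Koltchinskii–Lounici theorem on the norm of $\hat\Sigma_n-\Sigma$. We prove his main theorem at full strength without that result, and without chaining or Gaussian comparison. The reason is that the expected Taylor remainder of a smooth function obeys a Hilbert-space bound in every Banach space. We also give short proofs of the accompanying linearization theorem and minimax lower bound.

## 1. Introduction

### The theorem

Let $X,X_1,X_2,\dots$ be i.i.d. centered Gaussian vectors in a separable Banach space $E$. Let $F=L(E^*,E)$ with the operator norm. (Its subspace of symmetric operators would do equally well.) Write $(x\otimes y)u=\langle y,u\rangle x$ and
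$$
\Sigma=\mathbb E\,X\otimes X\neq0,\qquad \hat\Sigma_m=\frac1m\sum_{i\le m}X_i\otimes X_i,\qquad r=\mathbf r(\Sigma)=\frac{\mathbb E\|X\|^2}{\|\Sigma\|}\ge1 .
$$
For a random vector $Z$, put $\|Z\|_p=(\mathbb E\|Z\|^p)^{1/p}$. For $s=k+\rho$, with $k\ge0$ an integer and $\rho\in(0,1]$, let $[f]_s$ be the $\rho$-Hölder constant of the Fréchet derivative $f^{(k)}$. Thus $[f]_1$ is the Lipschitz constant of $f$.

Fix integers $n/c\le n_1<\dots<n_k\le n$ and define
$$
C_j=\prod_{i\ne j}\frac{n_j}{n_j-n_i},\qquad T^{(1)}_f=\sum_{j=1}^kC_j\,f(\hat\Sigma_{n_j}).
$$
As in [1], assume that $\sum_j|C_j|\le K$ for a constant $K$. Let $T_f^{(2)}$ be the average of $T_f^{(1)}$ over all permutations of $X_1,\dots,X_n$, that is, its conditional expectation given the symmetric $\sigma$-algebra. Constants in $\lesssim$ depend only on $s,c,K$.

**Theorem 1** (Koltchinskii [1, Theorem 2.3]). *Let $k\ge2$ and $s=k+\rho$, and let $f\in C^k(F)$ have $[f]_1,[f]_s<\infty$. Then, for $i=1,2$ and all $p\ge1$,*
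$$
\|T^{(i)}_f-f(\Sigma)\|_p\lesssim [f]_1\|\Sigma\|\left(\sqrt{\frac pn}\Big(1\vee\sqrt{\frac rn}\Big)+\frac pn\right)+[f]_s\|\Sigma\|^s\Big(\sqrt{\frac rn}\vee\frac rn\Big)^s .
$$

Dividing by $p$ and taking the supremum gives the $\psi_1$-Orlicz bound of [1]. The rate is $n^{-1/2}$ when $r\lesssim n^\alpha$ with $\alpha\in(0,1)$ and $s\ge1/(1-\alpha)$.

### Earlier work

The weights $C_j$ are those of the classical higher-order jackknife; see Jiao and Han [2]. The proof in [1] has three parts:

1. A combinatorial expansion of the expected Taylor polynomial of $f$.
2. A concentration inequality, obtained through series representations and finite-dimensional approximation.
3. A bound on the Taylor remainder by $[f]_s\,\mathbb E\|\hat\Sigma_m-\Sigma\|^s$.

Parts 2 and 3 use the theorem of Koltchinskii and Lounici [3],
$$
\mathbb E\|\hat\Sigma_m-\Sigma\|\asymp\|\Sigma\|\big(\sqrt{r/m}\vee r/m\big). \tag{KL}
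$$
This is the deep input. It was first proved by generic chaining. The simplest proof I know is van Handel's [4, §5], written for Euclidean spaces, which uses decoupling and the Sudakov–Fernique inequality. Han [5] uses Gordon's min–max theorem instead.

Later work applies the estimators of [1] to other problems [6, 7], or studies different estimators based on sample splitting [8, 9]. The latter still require a norm bound for a pilot estimator.

### What is new

The new point is that **Theorem 1 does not need (KL)**. We never show that $\hat\Sigma_n$ is close to $\Sigma$. We keep the absolute value outside the expectation of the Taylor remainder, and Lemma 1 then gives square-root cancellation from Taylor's formula alone.

The same principle, that averaging over a centered increment is a second-order operation, replaces the combinatorial expansion by the binomial theorem. For concentration we run the Maurey–Pisier rotation [10] directly in $E$, so no approximation is needed.

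Section 2 is the whole proof. It quotes one textbook fact [11, §3.1]: a centered Gaussian vector $Z$ in a separable Banach space satisfies
$$
\|Z\|_q\le\mathbb E\|Z\|+C\sigma\sqrt q\qquad(q\ge1), \tag{G}
$$
where $\sigma^2=\sup_\ell\mathbb E\,\ell(Z)^2$ over any norming subset of the dual unit ball.

Sections 3 and 4 are supplements and are not used for Theorem 1. They prove the linearization [1, Theorem 2.4] and the matching lower bound [1, Theorem 2.7]. The first does use Sudakov–Fernique. The second replaces the Fano and eigenvector-perturbation argument of [1] by a choice of random signs. The plug-in bounds, localized variants and van Trees bound in [1] are not treated here.

## 2. Proof of Theorem 1

Replacing $X$ by $X/\|\Sigma\|^{1/2}$ and $f$ by $f(\|\Sigma\|\,\cdot)$, we assume $\|\Sigma\|=1$. All random vectors below are separably valued, and their expectations are Bochner integrals.

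### 2.1. Smooth remainders have square-root cancellation

**Lemma 1.** *Let $k\ge2$ and $s=k+\rho$. Let $R$ be a $C^k$ function on an arbitrary Banach space, with $[R]_s\le H$ and $|R(x)|\le H\|x\|^s$ for all $x$. If $\xi_1,\dots,\xi_J$ are independent and centered, with finite $s$-th moments, then*
$$
|\mathbb E R(\xi_1+\dots+\xi_J)|\lesssim H\Big(\sum_i\|\xi_i\|_s^2\Big)^{s/2}.
$$

The proof combines Trotter's averaging operators [12] with a Landau–Kolmogorov interpolation.

*Proof.* The hypotheses on $R$ are invariant under $R\mapsto L^{-s}R(L\,\cdot)$, so we may assume $\sum_i\|\xi_i\|_s^2=1$. For $g\in C^k$, put
$$
w(x)=(1+\|x\|)^s,\qquad N(g)=[g]_s\vee\sup_x\frac{|g(x)|}{w(x)},\qquad A_ig(x)=\mathbb E\,g(x+\xi_i).
$$
It suffices to prove
$$
N(A_ig)\le\big(1+C_s\|\xi_i\|_s^2\big)N(g), \tag{1}
$$
because then $|\mathbb ER(\sum_i\xi_i)|=|(A_1\cdots A_JR)(0)|\le e^{C_s}N(R)\le e^{C_s}H$.

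Let $N(g)=1$. Fix $x$ and set $P_j(h)=g^{(j)}(x)[h,\dots,h]/j!$. Taylor's formula gives
$$
\Big|g(x+h)-\sum_{j=0}^kP_j(h)\Big|\le\|h\|^s .
$$
So for $\|h\|=1$, the real polynomial $t\mapsto\sum_jt^jP_j(h)$ is bounded on $[0,1]$ by $(2^s+1)w(x)$. All norms on real polynomials of degree at most $k$ are equivalent, so its coefficients are $\lesssim w(x)$. By homogeneity, $|P_j(h)|\lesssim w(x)\|h\|^j$ for every $h$. Hence
$$
|g(x+h)-g(x)-g'(x)h|\lesssim w(x)\big(\|h\|^2+\|h\|^s\big).
$$
Put $h=\xi_i$ and take expectations. The linear term vanishes and $\|\xi_i\|_s\le1$, so $|A_ig-g|\lesssim\|\xi_i\|_s^2\,w$.

Finally, $[A_ig]_s\le[g]_s$ by differentiation under the expectation. This is allowed because $[g]_s<\infty$ makes all derivatives of order at most $k$ grow no faster than $w$. This proves (1). ∎

### 2.2. A crude bound on the sample covariance

**Lemma 2.** *For all $m,p\ge1$, we have $\|\hat\Sigma_m\|_p\lesssim1+(r+p)/m$.*

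*Proof.* We compare weak and strong Gaussian moments. Put $S=m\hat\Sigma_m$ and $q=r+m+2p$. Let $V=\sum_{i\le m}\zeta_iX_i$, where $\zeta\sim N(0,I_m)$ is independent of the sample.

Given the sample, $\langle V,u\rangle$ is $N(0,\langle Su,u\rangle)$. Taking the supremum over $\|u\|\le1$ gives $\mathbb E_\zeta\|V\|^q\ge\|S\|^{q/2}\,\mathbb E|\zeta_1|^q$. Given $\zeta$, the vector $V$ has the law of $\|\zeta\|X$. Therefore
$$
\|S\|_{q/2}^{1/2}\le\frac{\|\zeta\|_q\,\|X\|_q}{\|\zeta_1\|_q}\lesssim\sqrt q,
$$
since $\|\zeta_1\|_q\asymp\sqrt q$ and both factors in the numerator are $\lesssim\sqrt q$ by (G). As $p\le q/2$, the claim follows. ∎

### 2.3. The bias

Write
$$
f(\Sigma+h)=f(\Sigma)+\sum_{j=1}^kP_j(h)+R(h),
$$
where $P_j$ is the homogeneous Taylor term of degree $j$. Then $R$ satisfies the hypotheses of Lemma 1 with $H=[f]_s$. Put $Y_i=X_i\otimes X_i-\Sigma$.

*The polynomial terms cancel.* Let $Ag(x)=\mathbb Eg(x+Y_1)$. Since $\mathbb EY_1=0$, the operator $A-I$ lowers the degree of a continuous polynomial by at least two. By the binomial theorem,
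$$
\mathbb EP_j(\hat\Sigma_m-\Sigma)=m^{-j}(A^mP_j)(0)=m^{-j}\sum_{1\le l\le j/2}\binom ml\big((A-I)^lP_j\big)(0).
$$
Here $\binom ml$ is a linear combination of $m,\dots,m^l$, and $l<j$. Hence
$$
\mathbb Ef(\hat\Sigma_m)=Q(1/m)+\mathbb ER(\hat\Sigma_m-\Sigma)
$$
for a fixed polynomial $Q$ of degree at most $k-1$ with $Q(0)=f(\Sigma)$. The $C_j$ are the Lagrange weights at $0$ for the nodes $1/n_j$. Thus $\sum_jC_j=1$ and $\sum_jC_jQ(1/n_j)=f(\Sigma)$.

*The remainder is small.* Split $\{1,\dots,m\}$ into at most $m/r+1$ blocks $B$ of size at most $\lceil r\rceil$, and put $\xi_B=m^{-1}\sum_{i\in B}Y_i$. Lemma 2, applied to a single block, gives $\|\xi_B\|_s\lesssim r/m$. By Lemma 1,
$$
|\mathbb ER(\hat\Sigma_m-\Sigma)|\lesssim[f]_s\Big(\big(\tfrac mr+1\big)\tfrac{r^2}{m^2}\Big)^{s/2}.
$$
The two estimators have the same mean. Taking $m=n_1,\dots,n_k$, we obtain
$$
|\mathbb ET_f^{(i)}-f(\Sigma)|\lesssim[f]_s\Big(\sqrt{\frac rn}\vee\frac rn\Big)^s. \tag{2}
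$$
This step did not use that $f$ is Lipschitz.

### 2.4. The fluctuations

**Lemma 3.** *If $\varphi\in C^1(F)$ and $\|\varphi'\|$ grows at most linearly, then for all $m,p\ge1$,*
$$
\|\varphi(\hat\Sigma_m)-\mathbb E\varphi(\hat\Sigma_m)\|_p\lesssim\|\varphi'(\hat\Sigma_m)\|_{2p}\,\sqrt{\frac pm}\,\Big(1+\frac{r+p}m\Big)^{1/2}.
$$

*Proof.* Let $(X_i')$ be an independent copy of the sample. Write $\mathbb E'$ for expectation given $(X_i)$, and set
$$
D=\frac1m\sum_{i\le m}(X_i\otimes X_i'+X_i'\otimes X_i).
$$
Let $S(t)$ be the sample covariance of the vectors $X_i\cos t+X_i'\sin t$. Then $S(0)=\hat\Sigma_m$, and $S(\pi/2)$ is an independent copy of it. By Gaussian rotation invariance, $(S(t),\dot S(t))$ has the law of $(\hat\Sigma_m,D)$ for every $t$. Integrating along this path and using Jensen's and Minkowski's inequalities gives
$$
\|\varphi(\hat\Sigma_m)-\mathbb E\varphi(\hat\Sigma_m)\|_p\le\frac\pi2\,\|\varphi'(\hat\Sigma_m)D\|_p. \tag{3}
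$$

Condition on $(X_i)$. For $\|u\|,\|v\|\le1$, the variable $m^{-1}\sum_i\langle X_i,u\rangle\langle X_i',v\rangle$ has variance $\langle\hat\Sigma_mu,u\rangle\langle\Sigma v,v\rangle/m$. Therefore
$$
\big(\mathbb E'\langle Du,v\rangle^2\big)^{1/2}\le b:=2\big(\|\hat\Sigma_m\|/m\big)^{1/2}. \tag{4}
$$
With $\ell=\varphi'(\hat\Sigma_m)$, the variable $Z=\ell(D)$ is conditionally centered Gaussian. By Cauchy–Schwarz and (4), its variance $\sigma^2$ satisfies
$$
\sigma^2=\ell\big(\mathbb E'[ZD]\big)\le\|\ell\|\sup_{\|u\|,\|v\|\le1}\mathbb E'\big[Z\langle Du,v\rangle\big]\le\|\ell\|\,\sigma b .
$$
So $(\mathbb E'|Z|^p)^{1/p}\lesssim\sqrt p\,\|\ell\|\,b$, and hence $\|Z\|_p\lesssim\sqrt p\,\|\ell\|_{2p}\|b\|_{2p}$. Finally, $\|b\|_{2p}=2(\|\hat\Sigma_m\|_p/m)^{1/2}$, which Lemma 2 bounds. ∎

Apply Lemma 3 to $f$ with $m=n_1,\dots,n_k$. Since $T_f^{(2)}$ is an average of copies of $T_f^{(1)}$, the triangle inequality gives, for $i=1,2$,
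$$
\|T^{(i)}_f-\mathbb ET^{(i)}_f\|_p\lesssim[f]_1\sqrt{\frac pn}\Big(1+\frac{r+p}n\Big)^{1/2}.
$$
Adding (2) proves Theorem 1. ∎

**Remark.** Lemma 1 is not a norm bound in disguise. With blocks of size one, §2.3 bounds the jackknife bias by a constant times $[f]_s(\|Y-\mathbb EY\|_s/\sqrt n)^s$ for i.i.d. copies of any $Y$ with $s$ moments, in any Banach space. The corresponding bound on $\mathbb E\|\bar Y_n-\mathbb EY\|^s$ is false. If $Y$ is uniform on $\{\pm e_1,\dots,\pm e_M\}\subset\ell_1$ with $M\gg n^2$, then $\|\bar Y_n\|=1$ with high probability.

## 3. Supplement: linearization

**Theorem 2** ([1, Theorem 2.4]). *Suppose $r\lesssim n$. Let $k\ge2$, $s=k+\rho$ and $\gamma\in(0,1]$, and let $f\in C^k(F)$ have $[f]_{1+\gamma},[f]_s<\infty$. Then, for all $p\ge1$,*
$$
\begin{aligned}
&\big\|T_f^{(2)}-f(\Sigma)-f'(\Sigma)(\hat\Sigma_n-\Sigma)\big\|_p\\
&\quad\lesssim[f]_{1+\gamma}\|\Sigma\|^{1+\gamma}\left(\sqrt{\frac pn}\Big(\frac rn\Big)^{\gamma/2}+\Big(\frac pn\Big)^{(1+\gamma)/2}+\Big(\frac pn\Big)^{1+\gamma}\right)+[f]_s\|\Sigma\|^s\Big(\frac rn\Big)^{s/2}.
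\end{aligned}
$$

When $r\lesssim n^\alpha$ and $s>1/(1-\alpha)$, the right side is $o(n^{-1/2})$. This is the estimate behind asymptotic normality and efficiency in [1].

*Proof.* Again let $\|\Sigma\|=1$, and put $\tau=(r+p)/m$. Here we do use a norm bound:
$$
\|\hat\Sigma_m-\Sigma\|_p\lesssim\sqrt{\tau(1+\tau)}. \tag{5}
$$
We derive it by the Chevet-type comparison used by van Handel [4]. The Sudakov–Fernique inequality [13, §7.2] states that if $Z,\tilde Z$ are centered Gaussian processes on a countable set, and $\tilde Z$ has the larger increment variances, then $\mathbb E\sup Z\le\mathbb E\sup\tilde Z$.

The proof of (3), applied to the identity map, gives $\|\hat\Sigma_m-\Sigma\|_p\le\frac\pi2\|D\|_p$. Condition on $(X_i)$, and let $u,v$ range over a countable norming subset of the dual unit ball. With $V$ as in Lemma 2, and $\zeta$ independent of $(X_i')$, define
$$
Z_{u,v}=\frac1m\sum_i\langle X_i,u\rangle\langle X_i',v\rangle,\qquad
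\tilde Z_{u,v}=\frac{\sqrt2}m\langle V,u\rangle+\sqrt{\frac{2\|\hat\Sigma_m\|}m}\,\langle X_1',v\rangle .
$$
Since $Z_{u,v}-Z_{u',v'}=Z_{u-u',v}+Z_{u',v-v'}$, this increment has variance at most
$$
\tfrac2m\langle\hat\Sigma_m(u-u'),u-u'\rangle+\tfrac2m\|\hat\Sigma_m\|\,\langle\Sigma(v-v'),v-v'\rangle ,
$$
which is the increment variance of $\tilde Z$. Also $\|D\|\le2\sup Z$. So Sudakov–Fernique, (G) and (4) give
$$
(\mathbb E'\|D\|^p)^{1/p}\lesssim m^{-1}\mathbb E_\zeta\|V\|+\big(\tau\|\hat\Sigma_m\|\big)^{1/2}.
$$
By Minkowski's inequality, the first term has $L_p$ norm at most $m^{-1}\mathbb E\|\zeta\|\,\|X\|_p\lesssim\sqrt\tau$. Lemma 2 bounds the second term, and (5) follows.

Now let $\varphi(S)=f(S)-f(\Sigma)-f'(\Sigma)(S-\Sigma)$. The permutation average of $\hat\Sigma_m$ is $\hat\Sigma_n$, and $\sum_jC_j=1$. So the variable to be bounded is exactly $T^{(2)}_\varphi$.

Its mean is bounded by (2), since $[\varphi]_s=[f]_s$. Because $\|\varphi'(S)\|\le[f]_{1+\gamma}\|S-\Sigma\|^\gamma$, Lemma 3 and (5) bound its centered $L_p$ norm by a constant times
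$$
[f]_{1+\gamma}\sqrt{p/n}\;\tau^{\gamma/2}(1+\tau)^{(1+\gamma)/2},\qquad\tau=(r+p)/n.
$$
If $p\le n$, then $\tau\lesssim1$, which gives the first two terms in the theorem. If $p>n$, then $1+\tau\lesssim p/n$, which gives the third. ∎

## 4. Supplement: the matching lower bound

Now let $E$ be a Hilbert space, and let $a>0$ and $r\ge1$ be parameters. Let $\mathcal S(a,r)$ be the set of covariances with $\|\Sigma\|\le a$ and $\mathbf r(\Sigma)\le r$. For $s=k+\rho>0$, put
$$
\|f\|_{C^{s,a}(U)}=\max_{0\le j\le k}a^j\sup_U\|f^{(j)}\|\ \vee\ a^s[f|_U]_s .
$$

**Theorem 3** ([1, Theorem 2.7]). *Let $0<\gamma_2<\gamma_1<1$ and $d=\lfloor r\rfloor$. Let $\Sigma_0$ have rank $d$, with a simple eigenvalue $\gamma_1a$ and all other nonzero eigenvalues equal to $\gamma_2a$. Suppose that*
$$
\gamma_1a\sqrt{r/n}<\delta\le a\min(\gamma_2,\gamma_1-\gamma_2,1-\gamma_1),
$$
*and let $U=B(\Sigma_0,2\delta)$. Then, with a constant depending only on $s>0$,*
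$$
\sup_{\|f\|_{C^{s,a}(U)}\le1}\ \inf_T\ \sup_{\Sigma\in\mathcal S(a,r),\ \|\Sigma-\Sigma_0\|<\delta}\|T(X_1,\dots,X_n)-f(\Sigma)\|_2\gtrsim\frac{\gamma_1}{\sqrt n}\vee\Big(\frac{\gamma_1\gamma_2r}n\Big)^{s/2}.
$$

As in [1], we use signed bumps on a separated set, an idea that goes back to Nemirovski [14]. We choose the signs at random and perturb $\Sigma_0$ linearly.

**Lemma 4.** *Let $\mathbb P_1,\dots,\mathbb P_M$ have densities $L_i$ with respect to $\mathbb P_0$, with $\mathbb E_0L_i^2\le0.9M$. Then there are signs $\omega_i$ such that $\max_i\mathbb E_i|T-\omega_i\eta|\ge\eta/20$ for every statistic $T$ and every $\eta>0$.*

*Proof.* The average of $\mathbb E_0(M^{-1}\sum_i\omega_iL_i)^2$ over all signs is $M^{-2}\sum_i\mathbb E_0L_i^2\le0.9$. Fix signs for which it is at most $0.9$. By truncation we may assume $|T|\le\eta$. Then
$$
\frac1M\sum_i\mathbb E_i|T-\omega_i\eta|=\eta-\mathbb E_0\Big[T\cdot\frac1M\sum_i\omega_iL_i\Big]\ge\eta\big(1-\sqrt{0.9}\big)\ge\frac\eta{20}.\qquad∎
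$$

*Proof of Theorem 3.* By scaling, let $a=1$. The hypotheses give $r<n$ and $\delta\le1/3$. Let $u$ be a top unit eigenvector of $\Sigma_0$, and let $\mathbb P_0=N(0,\Sigma_0)^{\otimes n}$.

Suppose $\Sigma$ has the same range as $\Sigma_0$, and that on this range $\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}$ has eigenvalues $1+\beta_j$ with $|\beta_j|\le1/2$. Diagonalizing and computing one-dimensional Gaussian integrals shows that the density $L$ of $N(0,\Sigma)^{\otimes n}$ satisfies
$$
\mathbb E_0L^2=\prod_j(1-\beta_j^2)^{-n/2}\le\exp\Big(n\sum_j\beta_j^2\Big).
$$
We use two families of covariances.

(a) Let $M=2$, $v_1=u$, $v_2=-u$, and
$$
\varepsilon=\frac{\gamma_1}{2\sqrt n},\qquad\Sigma_i=\Sigma_0+\varepsilon\,v_i\otimes u .
$$
The only nonzero $\beta_j$ is $\pm1/(2\sqrt n)$, so $\mathbb E_0L_i^2\le e^{1/4}\le0.9M$.

(b) If $d\ge2$, let $v_1,\dots,v_M$ be a maximal $\frac12$-separated subset of the unit ball of the $\gamma_2$-eigenspace. Comparing volumes gives $M\ge2^{d-1}$. Put
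$$
\theta=\sqrt{\frac{d-1}{4n}},\qquad\varepsilon=\theta\sqrt{\gamma_1\gamma_2},\qquad\Sigma_i=\Sigma_0+\varepsilon(v_i\otimes u+u\otimes v_i).
$$
The nonzero $\beta_j$ are $\pm\theta\|v_i\|$, so $\mathbb E_0L_i^2\le e^{(d-1)/2}\le0.9M$.

In both families, $\Sigma_i$ is a covariance of rank $d$, with $\|\Sigma_i-\Sigma_0\|\le\varepsilon<\delta$ and $\|\Sigma_i\|\le1$. So each $\Sigma_i$ is admissible. Moreover, $(\Sigma_i-\Sigma_0)u=\varepsilon v_i$.

Fix $\chi\in C^\infty(\mathbb R)$ with $\chi(0)=1$ and $\chi=0$ on $[1/25,\infty)$. With the signs from Lemma 4, define
$$
f(S)=\varepsilon^s\sum_i\omega_i\,\chi\big(\|\varepsilon^{-1}(S-\Sigma_0)u-v_i\|^2\big).
$$
The summands have disjoint supports. Hence $f(\Sigma_i)=\omega_i\varepsilon^s$, and $\|f^{(j)}\|\lesssim\varepsilon^{s-j}$ for $j\le k+1$. It follows that
$$
\|f^{(k)}(S+h)-f^{(k)}(S)\|\lesssim\min(\varepsilon^\rho,\varepsilon^{\rho-1}\|h\|)\le\|h\|^\rho .
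$$
Since $\varepsilon\le1$, we get $\|f\|_{C^{s,1}(U)}\lesssim1$. After dividing $f$ by a constant, Lemma 4 gives the lower bound $\gtrsim\varepsilon^s$. Use family (b) if $d\ge2$ and family (a) if $d=1$. In both cases $\varepsilon^2\ge\gamma_1\gamma_2r/(12n)$, which gives the second term.

For the first term, use family (a). The functionals $\pm\langle(S-\Sigma_0)u,u\rangle$ and the constants $\pm\varepsilon$ have $C^{s,1}(U)$-norm at most $2$. They realize all four patterns $(\omega_1\varepsilon,\omega_2\varepsilon)$ at $(\Sigma_1,\Sigma_2)$. Lemma 4 therefore gives the lower bound $\gtrsim\gamma_1/\sqrt n$. ∎
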